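\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SL}{SL}

\title[Horospherical approximation via lattice width]
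{Approximating rational points on horospherical varieties via lattice width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an extrinsically canonically bounded rational point on a projective split horospherical variety over a number field. Monahan and Satriano proved that some rational curve approximates $p$ at least as well as every Zariski dense sequence. We give a short proof of their theorem. The minimal model program is replaced by Carath\'eodory's theorem and width estimates for a single polytope, and no classification of root systems is needed. The curve we obtain is smooth at $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorems of Dirichlet and Roth determine how quickly fractions can approach a real algebraic irrational number: the critical exponent is $2$. McKinnon and Roth \cite{MR15} studied the corresponding question for a point $p$ on a projective variety $X$ over a number field $k$. To a divisor $D$ and a sequence of rational points $x_i\to p$ they attach an \emph{approximation constant} $\alpha_{p,\{x_i\}}(D)$, which is small when the $x_i$ approach $p$ quickly relative to their heights (see Section~\ref{sec:alpha}). Its infimum over all sequences is written $\alpha_p(D)$, and its infimum over sequences on a curve $C$ is written $\alpha_{p,C}(D)$. The best approximations are expected to come from curves.

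\begin{conjecture}[{\cite[Conjecture 2.7]{McK07}}]
Suppose that $D$ is ample and that $p\in X(k)$ lies on a rational curve defined over $k$. Then $\alpha_p(D)=\alpha_{p,C}(D)$ for some curve $C\subseteq X$.
\end{conjecture}

Unconditional results are available for various rational surfaces \cite{McK07} and toric varieties \cite{Hua21}, and Vojta's conjecture implies the statement for smooth split surfaces \cite{LMS25}; see \cite{MMS25} for wonderful varieties. In higher dimension, one can ask for a curve that does at least as well as every Zariski dense sequence. McKinnon and Satriano \cite{MS21} found such curves on split toric varieties, under the hypothesis recalled below. Monahan and Satriano \cite{MoS23} extended this to \emph{horospherical varieties}. These are the normal varieties on which a connected reductive group $G$ has an open orbit $G/H$ with $H$ containing a maximal unipotent subgroup. Toric varieties and flag varieties are the basic examples.

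\begin{definition}[\cite{MS21,MoS23}]\label{def:bounded}
A projective $\QQ$-Gorenstein variety $X$ is \emph{canonically bounded} at $p\in X(k)$ if every Zariski dense sequence $x_i\to p$ has $\alpha_{p,\{x_i\}}(-K_X)\geq\dim X$. A projective horospherical variety $X$ is \emph{extrinsically canonically bounded} at $p$ if it receives an equivariant birational morphism $f\colon X'\to X$, an isomorphism over a neighbourhood of $p$, from a projective terminal $\QQ$-factorial horospherical variety that is canonically bounded at $f^{-1}(p)$.
\end{definition}

For smooth projective split horospherical varieties, this hypothesis follows from Vojta's conjecture \cite[Proposition 1.3]{MoS23}. Our purpose is to give a simpler proof of the main result of \cite{MoS23}.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{MoS23}}]\label{thm:main}
Suppose that a projective split horospherical variety $X$ over a number field $k$ is extrinsically canonically bounded at $p\in X(k)$, and let $D$ be a nef $\QQ$-Cartier $\QQ$-divisor on $X$. Then some irreducible rational curve $C$ through $p$, smooth at $p$, satisfies
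\[
\alpha_{p,C}(D)\leq\alpha_{p,\{x_i\}}(D)
\]
for every Zariski dense sequence $x_i\to p$ in $X(k)$.
\end{theorem}

\begin{remark}
In \cite{MoS23} the curve is only asserted to be unibranch at $p$. The induction there also carries an auxiliary bound on $-K_X\cdot C$, which we neither need nor prove.
\end{remark}

The proof in \cite{MoS23} follows $p$ through the contractions and flips of a minimal model program and then studies fibres of Picard number one. For these it uses the toric results of \cite{MS21} and an inequality checked on each Dynkin type, partly by computer. Our proof takes place on the one model $X'$. The degree of a suitable curve through $p$ is bounded by the lattice width of the polytope of $D$. Carath\'eodory's theorem compares this width with the largest $c$ for which $D+cK_{X'}$ is effective. This settles everything except one toric configuration, which we treat directly on the polytope.

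Several ingredients come from earlier work. Passing straight to the threshold $c$ is part of the strategy of \cite{LMS25}, where the curve is then sought with the minimal model program. Polytopes of adjoint divisors are studied in \cite{DHNP13,Pas15}, and the positive relation in Section~\ref{subsec:general} is a form of \cite[Lemma 2.2]{DHNP13}. The link between lattice width and degrees of curves is well known; see for example \cite{LS23}. From \cite{MS21,MoS23} we take three ideas: using the one-parameter subgroup with the largest coefficient in a relation, inducting on boundary divisors, and combining canonical boundedness with Liouville's bound when projective space appears.

\subsection*{Notation and conventions}
Varieties, groups, divisors and maps are defined over $k$, and all toric and horospherical varieties are normal and split. We fix a connected split reductive group $G$, opposite Borel subgroups $B=TU$ and $B^-$ with split maximal torus $T$, and a closed subgroup $H\supseteq U$. For any such subgroup, $P:=N_G(H)$ is parabolic and equals $TH$ \cite{Pas08}. Thus $S:=P/H$ is a split torus. Let $r$ be its dimension, and let $M$ and $N$ be its character and cocharacter lattices. The set $\calC$ of \emph{colours} consists of the simple roots that are not roots of the Levi subgroup of $P$. It indexes the $B^-$-invariant Schubert divisors $\overline D_\beta\subseteq G/P$.

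From now on, $X$ is a projective horospherical variety with open orbit $G/H$, base point $o=eH$, and dimension $n=r+\dim G/P\geq1$.

\section{Estimating the approximation constant}\label{sec:alpha}

Fix a place $v$ of $k$. We normalize the absolute value $\|\cdot\|_v$, the distance $\dist_v$ and logarithmic heights $h_D$ relative to $k$, as in \cite{MR15}. The notation $x_i\to p$ means that the $x_i\in X(k)\smallsetminus\{p\}$ are distinct and that $\lambda_i:=-\log\dist_v(p,x_i)$ tends to infinity. By definition, $\alpha_{p,\{x_i\}}(D)$ is the infimum of those $\gamma\in\RR$ for which $h_D(x_i)-\gamma\lambda_i$ is bounded above. Equivalently,
\begin{equation}\label{eq:limsup}
\alpha_{p,\{x_i\}}(D)=\limsup_{i\to\infty}\frac{h_D(x_i)}{\lambda_i}.
\end{equation}

Call an irreducible curve \emph{good at $p$} if it is birational to $\PP^1$ over $k$ and contains $p$ as a smooth point. If $C$ is good at $p$ and $D$ is nef, then
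\begin{equation}\label{eq:curve}
\alpha_{p,C}(D)=D\cdot C.
\end{equation}
This is \cite[Theorem 2.16]{MR15} when $D\cdot C>0$; when $D\cdot C=0$, it holds because $h_D$ is bounded on $C$. For nef $D$, put
\[
\delta_p(D):=\inf\{D\cdot C : C\text{ is good at }p\}.
\]
These degrees are nonnegative and have a common denominator, so the infimum is attained whenever it is finite.

Our lower bounds come from Liouville's inequality. We say that an effective $\QQ$-divisor $E$ \emph{vanishes to order $\tau\in\QQ_{\geq0}$ at $p$} if $E\geq\tau\divi(g)$ near $p$ for some nonzero $g\in\calO_{X,p}$ with $g(p)=0$. This is no condition when $\tau=0$.

\begin{lemma}\label{lem:liouville}
If such an $E$ is $\QQ$-Cartier, and $x_i\to p$ avoids $\Supp E$, then $h_E(x_i)\geq\tau\lambda_i-O(1)$.
\end{lemma}

\begin{proof}
After scaling, $E$ is Cartier and $\tau$ is an integer. By normality, $g^\tau$ divides a local equation of $E$ at $p$. As $\|g(x_i)\|_v=O(\dist_v(p,x_i))$, the local height of $x_i$ at $v$ with respect to $E$ is at least $\tau\lambda_i-O(1)$. The sum of the other local heights is bounded below because $E$ is effective \cite[Sections 2.2--2.3]{BG06}.
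\end{proof}

\section{Review of horospherical divisors}

\subsection{Divisors and polytopes}
The variety $X$ has finitely many $B^-$-invariant prime divisors $D_j$. They are the $G$-invariant prime divisors together with the closures $D_\beta$ of the preimages of the $\overline D_\beta$ under $G/H\to G/P$. We use the following standard facts \cite{Bri89,Bri97,Pas08}.

\begin{enumerate}
\item[(H1)] Every divisor is linearly equivalent to a combination of the $D_j$. Up to scalars, the $B^-$-eigenvectors in $k(X)$ are functions $\chi^m$, $m\in M$, extending the characters of $S\subseteq G/H$. We have $\divi(\chi^m)=\sum_j\langle m,u_j\rangle D_j$ with $u_j\in N$. Here $u_j\neq0$ if $D_j$ is $G$-invariant, and $u_\beta$ is the image of the coroot $\beta^\vee$ under $T\to S$.
\item[(H2)] We have $-K_X=\sum_jb_jD_j$, where $b_j=1$ if $D_j$ is $G$-invariant, and the $b_\beta$ are the positive integers with $-K_{G/P}=\sum_\beta b_\beta\overline D_\beta$.
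\item[(H3)] Nef Cartier divisors on $X$ are globally generated \cite[Corollary 3.2.11]{Per14}.
\end{enumerate}

For a nef $\QQ$-Cartier $\QQ$-divisor $D=\sum_jd_jD_j$, define
\[
\ell_j(m):=\langle m,u_j\rangle+d_j,\qquad
Q=Q_D:=\{m\in M_\RR:\ell_j(m)\geq0\text{ for all }j\}.
\]
The polytope $Q$ is nonempty by (H3), and it is bounded because $X$ is projective. Its width in the direction $u\in N$ is $\width_u(Q):=\max_Q\langle\cdot,u\rangle-\min_Q\langle\cdot,u\rangle$.

When $G$ is a torus, the $u_j$ are the primitive ray generators of the fan, and the following hold \cite[Sections 3.2, 6.1 and Proposition 11.4.12]{CLS11}.

\begin{enumerate}
\item[(T1)] For each cone $\sigma$, some $m\in Q$ has $\ell_j(m)=0$ for all $u_j\in\sigma$.
\item[(T2)] The divisor $D_j$ is a toric variety with cocharacter lattice $N/\ZZ u_j$. Up to translation, the polytope of $D|_{D_j}$ is the face $Q_j:=Q\cap\{\ell_j=0\}$.
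\item[(T3)] If $X$ is terminal, every nonzero lattice point of a cone $\sigma$ is a nonnegative combination of the $u_j\in\sigma$ whose coefficients sum to at least $1$.
\end{enumerate}

\subsection{The toric slice}
Let $Y\subseteq X$ be the closure of $S=P\cdot o$. It is $P$-invariant, and $H$ fixes it pointwise. The action map $G\times^PY\to X$ is proper and birational, hence surjective. We include a proof of the following well-known properties.

\begin{lemma}\label{lem:slice}
The variety $Y$ is toric with torus $S$, and for $D$ as above the polytope of $D|_Y$ is $Q$. Moreover, $X(k)=G(k)\cdot Y(k)$.
\end{lemma}

\begin{proof}
Take $q$ so divisible that $qD$ is Cartier, $\calO(qD)$ is $G$-linearized, and $qQ$ is a lattice polytope. The $G$-module $H^0(X,\calO(qD))$ is spanned by the $U$-translates of its $B^-$-eigenvectors, namely the $\chi^m$ with $m\in qQ\cap M$. The group $U$ fixes $Y$ pointwise and has no nontrivial characters, so it acts trivially on $\calO(qD)|_Y$. Hence these $\chi^m$ span the restrictions to $Y$ of all global sections.

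Applying this to an ample divisor exhibits $Y$ as the projective toric variety of a large multiple of a lattice polytope, so $Y$ is normal \cite[Sections 2.2--2.4]{CLS11}. For nef $D$, the same $\chi^m$ generate $\calO(qD)|_Y$ by (H3), so the polytope of $qD|_Y$ is $qQ$.

Finally, let $p\in X(k)$. The set $(G\cdot p)\cap Y$ is nonempty and $T$-invariant. It therefore contains a torus orbit of $Y$, and so a $k$-point $y$. The stabilizer $H'$ of $y$ contains $U$, so $P':=TH'$ is parabolic. By the Bruhat decomposition, $G(k)$ acts transitively on $(G/P')(k)$. Thus a $G(k)$-translate of $p$ lies in the fibre $P'\cdot y=T\cdot y\subseteq Y$ of $G/H'\to G/P'$.
\end{proof}

\section{Reducing Theorem \ref{thm:main} to a geometric statement}

We deduce the theorem from the following result, which is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:geometric}
Suppose that $X$ is terminal and $\QQ$-factorial. Let $p\in X(k)$, and let $D$ be a nef $\QQ$-divisor. Then there are $s,\tau\in\QQ_{\geq0}$ with
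\[
\delta_p(D)\leq ns+\tau
\]
and an effective $\QQ$-divisor $E\sim_\QQ D+sK_X$ that vanishes to order $\tau$ at $p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\colon X'\to X$ be as in Definition~\ref{def:bounded}. Since $f$ is an isomorphism near $p$, it identifies good curves and tails of Zariski dense sequences, and it changes $\lambda_i$ by $O(1)$. Also $h_{f^*D}=h_D\circ f+O(1)$. We may therefore replace $(X,D)$ by $(X',f^*D)$.

Take $s,\tau,E$ from Proposition~\ref{prop:geometric}, and a good curve $C$ with $D\cdot C=\delta_p(D)$. Let $x_i\to p$ be Zariski dense. Deleting the terms in $\Supp E$ keeps the sequence dense and does not increase \eqref{eq:limsup}. Lemma~\ref{lem:liouville} then gives
\[
h_D(x_i)=s\,h_{-K_X}(x_i)+h_E(x_i)+O(1)\geq s\,h_{-K_X}(x_i)+\tau\lambda_i-O(1).
\]
By canonical boundedness and \eqref{eq:curve}, we get $\alpha_{p,\{x_i\}}(D)\geq ns+\tau\geq D\cdot C=\alpha_{p,C}(D)$.
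\end{proof}

\section{An inequality on flag varieties}

The next lemma combines \cite[Proposition 5.1]{MoS23} with a toricity criterion from \cite{Mon23}; see also \cite{Pas08} for the inequality. We give a uniform proof. Its first paragraph is the easy, very ample case of the Kobayashi--Ochiai bound \cite{KO73}.

\begin{lemma}\label{lem:flag}
Either $\sum_{\beta\in\calC}(b_\beta-1)<\dim G/P$, or $X$ is a toric variety for some split torus.
\end{lemma}

\begin{proof}
For $\beta\in\calC$, let $P_\beta\supseteq P$ be the parabolic subgroup with colour set $\calC\smallsetminus\{\beta\}$. Let $F_\beta=P_\beta/P$, a fibre of $G/P\to G/P_\beta$, and let $n_\beta\geq1$ be its dimension. The divisor $A=\sum_{\gamma\in\calC}\overline D_\gamma$ is very ample, and each $\overline D_\gamma$ with $\gamma\neq\beta$ is pulled back from $G/P_\beta$. Hence $-K_{F_\beta}\sim b_\beta A|_{F_\beta}$. Cutting $F_\beta$ with $n_\beta-1$ general members of $|A|$ gives a smooth geometrically connected curve $\Gamma$, and adjunction gives
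\[
-2\leq\deg K_\Gamma=(n_\beta-1-b_\beta)\deg_A F_\beta.
\]
So $b_\beta-1\leq n_\beta$, and equality forces $\deg_AF_\beta=1$, that is, $F_\beta\cong\PP^{n_\beta}_k$.

Now $\dim G/P$ counts the positive roots whose support meets $\calC$, and $n_\beta$ counts those whose support meets $\calC$ exactly in $\{\beta\}$. Therefore
\[
\sum_\beta(b_\beta-1)\leq\sum_\beta n_\beta\leq\dim G/P.
\]
Suppose that equality holds throughout. Then no root involves two colours. The highest root of an irreducible root system has full support, so each component of the Dynkin diagram has at most one colour. Thus $G/P\cong\prod_\beta F_\beta\cong\prod_\beta\PP^{n_\beta}_k$.

The $S$-torsor $G/H\to G/P$ is given by $r$ line bundles, and the action of the standard torus $T_0$ of $\prod_\beta\PP^{n_\beta}_k$ lifts to each of them. So $T_0\times S$ acts on $(G/H)\times^SY=G\times^PY$ with a free dense orbit. By Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}, an action of a connected algebraic group descends along any proper morphism $\pi$ with $\pi_*\calO=\calO$. This applies to $G\times^PY\to X$ since $X$ is normal. Hence $X$ is toric.
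\end{proof}

\section{Results on rational curves of small degree}

In this section $p\in X(k)$ is arbitrary, and $D=\sum_jd_jD_j$ is a nef $\QQ$-Cartier $\QQ$-divisor. We begin with the toric case.

\begin{lemma}\label{lem:width}
If $G$ is a torus, then $\delta_p(D)\leq\width_u(Q)$ for every nonzero $u\in N$.
\end{lemma}

\begin{proof}
We may assume that $u$ is primitive, and we induct on $n$. If $p\in D_j$ for some $u_j\neq\pm u$, then $u$ is nonzero in $N/\ZZ u_j$. By (T2) and induction, $D_j$ contains a good curve of degree at most $\width_u(Q_j)\leq\width_u(Q)$.

Otherwise, after possibly changing the sign of $u$, the cone corresponding to the orbit of $p$ is $0$ or $\RR_{\geq0}u$. Extending $u$ to a basis of $N$, we see that $p$ lies in a chart $\Gm\times\Gm^{n-1}$ or $\mathbb A^1\times\Gm^{n-1}$ on which $u$ scales the first coordinate $z$. Let $C$ be the closure of the fibre through $p$ of the projection to $\Gm^{n-1}$. It is good at $p$. For $q$ sufficiently divisible, the $\chi^m$ with $m\in qQ\cap M$ generate $\calO(qD)$, and they restrict on $C$ to nonzero multiples of $z^{\langle m,u\rangle}$. Hence $qD\cdot C=\width_u(qQ)$.
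\end{proof}

\begin{lemma}\label{lem:max}
For any $G$ and every $j$, we have $\delta_p(D)\leq\max_Q\ell_j$.
\end{lemma}

\begin{proof}
Since $G$ is connected, translation preserves degrees of curves. By Lemma~\ref{lem:slice} we may thus assume $p\in Y(k)$. If $u_j\neq0$, then Lemma~\ref{lem:width} on $Y$ gives $\delta_p(D)\leq\width_{u_j}(Q)\leq\max_Q\ell_j$.

If $u_j=0$, then $j$ is a colour $\beta$, and $\ell_j$ is the constant $d_\beta$. Let $\SL_2\to G$ be the homomorphism attached to $\beta$. Both $U$ and $\beta^\vee$ fix $Y$ pointwise, so the upper triangular subgroup of $\SL_2$ does too. The orbit maps therefore form a family of morphisms $\phi_y\colon\PP^1\to X$ parametrized by $y\in Y$. The curve $\phi_o$ lies in $G/H$ and lifts the Schubert curve dual to $\overline D_\beta$, so it is nonconstant and has $D$-degree $d_\beta$. Degrees of line bundles are constant in the family, so $\phi_p$ is also nonconstant of $D$-degree $d_\beta$. Its image is an $\SL_2$-orbit isomorphic to $\PP^1_k$, which is good at $p$.
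\end{proof}

\section{Proof of Proposition \ref{prop:geometric}}\label{sec:proof}

The statement does not involve $G$. So if $X$ is toric for some split torus, we take $G$ to be that torus. Write $\delta=\delta_p(D)$, and assume by (H1) that $D=\sum_jd_jD_j$.

\subsection{The main estimate}\label{subsec:general}
Let $c\geq0$ be the maximum of the function $\min_j\ell_j/b_j$ on $M_\RR$. It is attained at a rational point of $Q$. Changing $D$ within its $\QQ$-linear equivalence class, we may assume that this point is the origin. Then $d_j\geq cb_j$ for all $j$, so $D+cK_X$ is effective.

The origin of $N_\RR$ lies in the convex hull of $\{u_j:d_j=cb_j\}$. Indeed, otherwise some $m$ would be positive on all these vectors, and a small step in the direction $m$ would increase $\min_j\ell_j/b_j$. By Carath\'eodory's theorem there is a relation
\[
\sum_{j\in J}a_ju_j=0,\qquad a_j>0,\qquad\max_{j\in J}a_j=1,
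\]
in which the $u_j$ are affinely independent and $d_j=cb_j$ for all $j\in J$. In particular $\#J\leq r+1$.

The function $\sum_Ja_j\ell_j$ is the constant $c\sum_Ja_jb_j$, and its terms are nonnegative on $Q$. Applying Lemma~\ref{lem:max} to an index with $a_j=1$, we obtain
\begin{equation}\label{eq:main}
\delta\leq c\sum_{j\in J}a_jb_j\leq c\Big(r+1+\sum_{\beta\in\calC}(b_\beta-1)\Big).
\end{equation}
If $\delta\leq nc$, the proposition holds with $s=c$, $\tau=0$ and $E=D+cK_X$. By \eqref{eq:main} and Lemma~\ref{lem:flag}, this covers every non-toric $X$.

\subsection{The remaining toric case}
Suppose now that $G$ is a torus and $\delta>nc$. Then $c>0$ by \eqref{eq:main}, and we rescale $D$ so that $c=1$. All $b_j$ equal $1$, so
\[
n<\delta\leq\sum_{j\in J}a_j\leq\#J\leq n+1.
\]
We may thus write $J=\{0,\dots,n\}$ and $\delta=n+t$ with $t\in(0,1]$ rational. The vectors $u_0,\dots,u_n$ span $N_\RR$. We have $d_j\geq1$ for all $j$, with equality for $j\in J$. Below, the index $i$ runs over $J$.

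\medskip\noindent
\textbf{Step 1: $\sum_iu_i=0$.}
Put $u=\sum_iu_i=\sum_i(1-a_i)u_i$. For every $m\in Q$ we have $\langle m,u\rangle\geq-\sum_i(1-a_i)>-1$. If $u$ were nonzero, then (T1) and (T3), applied to a cone containing $u$, would give $m\in Q$ with $\langle m,u\rangle\leq-1$, because all $d_j\geq1$. So $u=0$, and consequently
\begin{equation}\label{eq:sum}
\ell_0+\dots+\ell_n=n+1.
\end{equation}

\medskip\noindent
\textbf{Step 2: the $u_i$ generate $N$.}
Suppose that $u=\sum_i\mu_iu_i\in N$, with $\mu_i\in\RR$, lies outside $\sum_i\ZZ u_i$. This property is preserved if we change each $\mu_i$ by an integer, or add one real number to all of them. The $n+1$ classes of the $\mu_i$ in $\RR/\ZZ$ leave a gap of length at least $1/(n+1)$, so we can arrange that $0\leq\mu_i\leq n/(n+1)$ for all $i$. By \eqref{eq:sum}, the function $\sum_i\mu_i\ell_i$ then takes values in $[0,n]$ on $Q$. Hence $\width_u(Q)\leq n<\delta$, contradicting Lemma~\ref{lem:width}.

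It follows that any $n$ of the $u_i$ form a basis of $N$. For every ray generator $u_j$ we can now write
\[
u_j=\sum_ie_{ij}u_i\quad\text{with}\quad e_{ij}\in\ZZ,\quad\min_ie_{ij}=0,\qquad\text{and we set}\quad e_j:=\sum_ie_{ij}.
\]

\medskip\noindent
\textbf{Step 3: if $j\notin J$, then $d_j\geq1-t+te_j$ and $p\notin D_j$.}
For this step, order $J$ so that $e_{0j}=0$ and $e_{1j}=\max_ie_{ij}$. As $u_j$ is primitive and differs from each $u_i$, at least two of the $e_{ij}$ are positive. Hence $e_{1j}\leq e_j-1$, and $u_1$ is nonzero in $N/\ZZ u_j$. Consider the identity
\begin{equation}\label{eq:identity}
\sum_ie_{ij}\ell_i=\ell_j+e_j-d_j.
\end{equation}
By Lemma~\ref{lem:max}, some point of $Q$ has $\ell_0\geq n+t$, and so $\ell_1+\dots+\ell_n\leq1-t$ by \eqref{eq:sum}. Evaluating \eqref{eq:identity} there gives
\[
e_j-d_j\leq(1-t)e_{1j}\leq(1-t)(e_j-1),
\]
which is the first claim. On the face $Q_j$, the identity now gives $e_{1j}\ell_1\leq e_j-d_j\leq(1-t)e_{1j}$, so $\width_{u_1}(Q_j)<1$. If $p$ were in $D_j$, then Lemma~\ref{lem:width} on $D_j$ would give $\delta<1$, which is false.

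\medskip\noindent
\textbf{Step 4: constructing $E$.}
Put $L_i=\sum_je_{ij}D_j$. The inequality of Step 3 also holds for $j\in J$, where $d_j=e_j=1$. Therefore
\[
R:=D+(1-t)K_X-t(L_0+\dots+L_n)
\]
is effective. By Step 1, no cone contains all the $u_i$, so after reordering $J$ we have $p\notin D_0$. Step 3 then shows that $p\notin\Supp L_0$.

Let $z_1,\dots,z_n$ be the characters dual to the basis $u_1,\dots,u_n$. Then $\divi(z_i)=L_i-L_0$ for $i\geq1$. In particular $z_1$ is regular at $p$, and $g:=z_1-z_1(p)$ is a nonzero section of $\calO(L_0)$. So $L:=L_0+\divi(g)$ is effective, is linearly equivalent to every $L_i$, and equals $\divi(g)$ near $p$. Thus
\[
E:=R+t(n+1)L\sim_\QQ D+(1-t)K_X
\]
is effective and vanishes to order $\tau=t(n+1)$ at $p$. With $s=1-t$ we have $ns+\tau=n+t=\delta$. This proves Proposition~\ref{prop:geometric}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
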